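\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{Z}_2}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Xs}{\mathbb{X}}
\newcommand{\Os}{\mathbb{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\CFKm}{\mathrm{CFK}^-}
\newcommand{\CFKh}{\widehat{\mathrm{CFK}}}
\newcommand{\HFKm}{\mathrm{HFK}^-}
\newcommand{\HFKh}{\widehat{\mathrm{HFK}}}
\newcommand{\lambdah}{\widehat{\lambda}}
\newcommand{\thetah}{\widehat{\theta}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Legendrian Connected Sums by Exchanging Two Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

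\begin{abstract}
We give a short combinatorial proof of V\'ertesi's connected sum formula
for the Legendrian invariants $\lambda_\pm$ in knot Floer homology. It
uses one count of rectangles and one involution on the generators of a
grid complex.
\end{abstract}

\maketitle

\section{Introduction}

A knot type is transversely simple if the self-linking number
distinguishes its transverse representatives. The first knot types
without this property were found by Birman and Menasco \cite{BM} and by
Etnyre and Honda \cite{EHcable}. Further examples come from knot Floer
homology. In its description by grid diagrams \cite{MOS,MOST},
Ozsv\'ath, Szab\'o and Thurston \cite{OSzT} found invariants
$\lambda_\pm$ of Legendrian knots and $\theta$ of transverse knots, and
Ng, Ozsv\'ath and Thurston \cite{NOT} used them to separate transverse
knots with equal self-linking number. V\'ertesi \cite{V} then determined
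how these invariants behave under connected sum, which turns one such
example into infinitely many.

V\'ertesi's proof moves the grid to a sphere, follows the invariant
through counts of holomorphic triangles, and applies the K\"unneth
theorem of the holomorphic theory. Another holomorphic route combines
\cite[Theorem 7.1]{LOSS} with the comparison theorem of \cite{BVV}. The
work closest to ours is Kubota's combinatorial proof \cite{K2}. He finds
a tensor product inside the complex of a block grid diagram and sorts the
generators by the number of their points in the off-diagonal blocks. The
generators with one point in each such block, and those with more, are
cancelled by two separate arguments adapted from his work on spatial
graphs \cite{K1}. What remains is then compared with the desired complex
by two destabilization maps, which count hexagons as well as rectangles.

The purpose of this note is to give a shorter proof of the following
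theorem. We write $m(K)$ for the mirror of $K$.

\begin{theorem}\label{thm:main}
Let $L_1,L_2$ be oriented Legendrian knots in the standard contact
three-sphere, with knot types $K_1,K_2$. They have grid diagrams
$G_1,G_2$ for which there is an isomorphism of bigraded $\F[U]$-modules
\[
H_*\bigl(\CFKm(G_1)\otimes_{\F[U]}\CFKm(G_2)\bigr)\longrightarrow
\HFKm(m(K_1\#K_2))
\]
sending $[\x_\pm(G_1)\otimes\x_\pm(G_2)]$ to $\lambda_\pm(L_1\#L_2)$ for
both signs. Hence, with $H_i=\HFKm(m(K_i))$, there is a split exact
sequence
\[
0\to H_1\otimes_{\F[U]}H_2\xrightarrow{\ \mu\ }\HFKm(m(K_1\#K_2))
\to\Tor_1^{\F[U]}(H_1,H_2)\to0
\]
in which
$\mu(\lambda_\pm(L_1)\otimes\lambda_\pm(L_2))=\lambda_\pm(L_1\#L_2)$.
\end{theorem}

In \cite[Theorem 1.1]{V} the source of the isomorphism is printed as
$H_1\otimes_{\F[U]}H_2$. That statement needs a correction: the tensor
product must be taken before passing to homology, as above. Indeed, if
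the Tor term is zero then $\mu$ is the asserted isomorphism. If it is not
zero, then the torsion submodules of the first two terms of the sequence
have different dimensions, and no isomorphism exists. For two trefoils,
$H_i\cong\F[U]\oplus\F$, and these dimensions are $3$ and $4$. Thus
Theorem \ref{thm:main} contains the printed statement in every case in
which it is true. The hat version needs no correction.

\begin{corollary}\label{cor:hat}
For $L_1,L_2$ as above there is a bigraded isomorphism
\[
\HFKh(m(K_1))\otimes_{\F}\HFKh(m(K_2))\longrightarrow\HFKh(m(K_1\#K_2))
\]
sending $\lambdah_\pm(L_1)\otimes\lambdah_\pm(L_2)$ to
$\lambdah_\pm(L_1\#L_2)$.
\end{corollary}

\begin{corollary}\label{cor:theta}
Let $T_1,T_2$ be the positive push offs of $L_1,L_2$. Then $\mu$ sends
$\theta(T_1)\otimes\theta(T_2)$ to $\theta(T_1\#T_2)$, and the
isomorphism of Corollary \ref{cor:hat} sends
$\thetah(T_1)\otimes\thetah(T_2)$ to $\thetah(T_1\#T_2)$.
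\end{corollary}

We also recover the application given in \cite{V}.

\begin{theorem}\label{thm:nonsimple}
Infinitely many knot types fail to be transversely simple.
\end{theorem}

The idea is as follows. In a suitable diagram of $L_1\#L_2$, the tensor
product over $\F$ of the two grid complexes is a subcomplex. The usual
homotopy between two of the variables extends its inclusion to a map from
a mapping cone. The diagram has a block containing a single marking, and
we pair off all generators by exchanging their two highest points in this
block. With the variables set to zero, the pairs obstructed by the
marking span exactly the image of our map, and the other pairs cancel.
No K\"unneth theorem for knot Floer homology is assumed, and neither
holomorphic curves nor destabilization maps appear.

Several ingredients are borrowed. The block diagram and the idea of
cancelling in an empty block are found in Kubota's papers \cite{K1,K2};
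such cancellation is a form of the acyclicity of the nilCoxeter algebra,
which appears in \cite{DM}. The mapping cone and the filtration by area
are modelled on the proofs of stabilization invariance in
\cite[Section 5.2]{OSS} and \cite{MOST}. What we add is the direct map
from the cone and the single pairing which shows that it is a
quasi-isomorphism.

Section \ref{sec:prelim} fixes notation and states the results we quote.
Theorem \ref{thm:main} and its corollaries are proved in Section
\ref{sec:main}, and Theorem \ref{thm:nonsimple} in Section
\ref{sec:nonsimple}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Legendrian and transverse knots}\label{sub:leg}

We use the following standard description of the connected sum; see
\cite{EHsum}. Draw the front of $L_1$ to the left of the front of $L_2$,
with a right cusp of the first facing a left cusp of the second. Delete
these cusps and join the two upper ends and the two lower ends by
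disjoint arcs. If the orientations match, the result is a front of
$L_1\#L_2$. In particular $\tb+1$ and the rotation number $\rot$ are
additive.

Every transverse knot $T$ is the positive push off of a Legendrian knot
$L$, and $\slk(T)=\tb(L)-\rot(L)$. If $T_i$ is the push off of $L_i$,
then $T_1\#T_2$ is the push off of $L_1\#L_2$.

\subsection{Grid diagrams and knot Floer homology}

A reference for this subsection is \cite[Chapter 4]{OSS}. A grid diagram
$G$ of size $n$ is drawn in $[0,n]^2$ and regarded as a diagram on the
torus $\mathbb{R}^2/n\mathbb{Z}^2$. Each row and each column of cells
contains one $X$ and one $O$, in different cells; $\Xs$ and $\Os$ are the
sets of these \emph{markings}. Horizontal segments from $O$ to $X$ and
vertical segments from $X$ to $O$, the latter passing over the former,
form an oriented link, which for us is always a knot.

A \emph{generator} $\x$ is a set of $n$ lattice points, one on each
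horizontal and each vertical grid circle. An ordered pair of distinct
points of $\x$ determines one embedded rectangle $r$ in the torus, having
them as its lower left and upper right corners. Replacing them by the
other two corners gives a generator $\y$, and we say that $r$ goes
\emph{from $\x$ to $\y$}. It is \emph{empty} if its interior misses $\x$.
Give each $O$ a variable $U_i$, and let $\mathbf{U}^r$ be the product of
the variables of the $O$'s in $r$. The complex $\CFKm(G)$ is free over
$\F[U_1,\dots,U_n]$ on the generators, with
\[
\partial\x=\sum_{\y}\ \sum_{\substack{r\text{ empty, from $\x$ to $\y$}\\
r\cap\Xs=\emptyset}}\mathbf{U}^r\,\y .
\]
It has Maslov and Alexander gradings $(M,A)$. Each variable has bidegree
$(-2,-1)$, and for an empty rectangle $r$ from $\x$ to $\y$,
\begin{equation}\label{eq:gr}
\begin{aligned}
M(\x)-M(\y)&=1-2\,\#(r\cap\Os),\\
A(\x)-A(\y)&=\#(r\cap\Xs)-\#(r\cap\Os).
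\end{aligned}
\end{equation}

Fix a marking $X_0\in\Xs$, and let $U,V$ be the variables of the $O$'s in
its column and its row. Define $\Hh$ by the same formula as $\partial$,
but with the condition $r\cap\Xs=\{X_0\}$. Then $\Hh$ has bidegree
$(-1,-1)$, and by \cite[proof of Lemma 4.6.9]{OSS},
\begin{equation}\label{eq:htpy}
\partial\Hh+\Hh\partial=U+V .
\end{equation}
So all variables act alike on the homology of $\CFKm(G)$. The resulting
$\F[U]$-module is $\HFKm$ of the knot \cite{MOS}. Setting any one
variable to zero gives a complex $\CFKh(G)$ with homology $\HFKh$.

\subsection{Legendrian and transverse invariants on grid diagrams}

Smooth the northwest and southeast corners of the projection given by
$G$, make the other corners into cusps, and turn the picture clockwise
through $45^\circ$. This is the front of an oriented Legendrian knot $L$.
If $L$ has type $K$, then $G$ is a diagram of $m(K)$. Every Legendrian
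knot arises in this way. Cyclic permutations of the rows or columns
preserve $L$ up to Legendrian isotopy. So does the stabilization which
replaces an $O$ by a $2\times2$ block with $O$'s at its lower left and
upper right and an $X$ at its upper left \cite[Section 4]{OSzT}.

Let $\x_+(G)$ consist of the upper right corners of the cells containing
an $X$, and $\x_-(G)$ of their lower left corners. By
\cite[Theorem 1.1]{OSzT} these are cycles with
\begin{equation}\label{eq:grx}
M(\x_\pm)=2A(\x_\pm)=\tb(L)\mp\rot(L)+1 .
\end{equation}
Their classes $\lambda_\pm(L)\in\HFKm(m(K))$ and
$\lambdah_\pm(L)\in\HFKh(m(K))$ depend, up to isomorphism of the ambient
modules, only on the Legendrian isotopy class of $L$. In the same sense
$\theta(T)=\lambda_+(L)$ and $\thetah(T)=\lambdah_+(L)$ are invariants of
the positive push off $T$ of $L$; see \cite{OSzT} and
\cite[Chapter 12]{OSS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

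\subsection{A grid diagram for the connected sum}

Take a diagram of $L_i$, stabilize it as above, and permute cyclically to
bring the center of the new $2\times2$ block to the origin. We obtain a
diagram $G_i$ of $L_i$ with $O$'s in its lower left and upper right cells
and an $X$ in its lower right cell, which we call the \emph{corner $X$}.

Let $G_1,G_2$ have sizes $k,l$, and put $N=k+l$. Place $G_1$ in $[0,k]^2$
and $G_2$ in $[k,N]^2$. Now exchange the rows of the two corner $X$'s, so
that they occupy the cells
\[
X_0=[k-1,k]\times[k,k+1],\qquad X_1=[N-1,N]\times[0,1].
\]
Call the resulting diagram $G$; see Figure \ref{fig:sum}. Translating the
torus by $(-k,-k)$ gives the same construction with $G_1$ and $G_2$
interchanged.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!25] (13,5) rectangle (18,10);
\foreach \s in {0,13}{
 \begin{scope}[shift={(\s,0)}]
  \draw[gray!60,very thin] (0,0) grid (10,10);
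  \draw[thick] (0,0) rectangle (10,10);
  \draw[thick] (5,0)--(5,10) (0,5)--(10,5);
  \foreach \t in {0.5,4.5,5.5,9.5}{\node at (\t,\t) {\small $O$};}
  \node[fill=white] at (2.5,2.5) {$G_1$};
  \node[fill=white] at (7.5,7.5) {$G_2$};
  \node[below] at (0,0) {\small $0$};
  \node[below] at (5,0) {\small $k$};
  \node[below] at (10,0) {\small $N$};
 \end{scope}}
\node at (4.5,0.5) {\small $X$};
\node at (9.5,5.5) {\small $X$};
\draw[->,thick] (10.7,5)--(12.3,5);
\node at (17.5,5.5) {\scriptsize $X_0$};
\node at (22.5,0.5) {\scriptsize $X_1$};
\node at (15.5,7.5) {$B$};
\end{tikzpicture}
\caption{The diagram $G$, on the right. The markings not shown lie in the
two diagonal blocks.}
\label{fig:sum}
\end{figure}

\begin{lemma}\label{lem:front}
The diagram $G$ represents $L_1\#L_2$.
\end{lemma}

\begin{proof}
The segments in the bottom row and the last column of $G_i$ cross
nothing. In the front they form a smooth arc, oriented to the right, that
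runs underneath everything else from the leftmost cusp to the rightmost
cusp. Call it the lower arc, and call the rest of the front the upper
arc. Before the exchange, the two fronts lie side by side with two of
these cusps facing each other. The exchange replaces the two lower arcs
by a single one through $X_1$, and joins the two upper arcs through
$X_0$. It creates no crossing. The corners at $X_0$, at $X_1$, and at the
two $O$'s next to $X_0$ are all northwest or southeast corners, hence
smooth. Up to planar isotopy this is the operation of Subsection
\ref{sub:leg}.
\end{proof}

\subsection{The chain map}

Put $C=\CFKm(G)$ and $P=\CFKm(G_1)\otimes_{\F}\CFKm(G_2)$. The $O$'s of
$G$ are those of $G_1$ and $G_2$, so both are complexes over
$\F[U_1,\dots,U_N]$. Represent the lattice points of the tori of $G_1$
and $G_2$ by
\begin{align*}
\Lambda_1&=\{0,\dots,k-1\}\times\{1,\dots,k\},\\
\Lambda_2&=\{k,\dots,N-1\}\times\{k+1,\dots,N\}.
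\end{align*}
A generator of $G$ is \emph{split} if it lies in
$\Lambda_1\cup\Lambda_2$. The split generators are exactly the unions
$\x_1\cup\x_2$ of a generator of $G_1$ and a generator of $G_2$.

\begin{lemma}\label{lem:sub}
The map $\x_1\otimes\x_2\mapsto\x_1\cup\x_2$ identifies $P$ with a
bigraded subcomplex of $C$, and takes $\x_\pm(G_1)\otimes\x_\pm(G_2)$ to
$\x_\pm(G)$.
\end{lemma}

\begin{proof}
Let $r$ be a rectangle of $G$ from $\x_1\cup\x_2$. If its lower left
corner is in $\x_1$ and its upper right corner is in $\x_2$, then it
contains $X_0$. In the opposite case it contains $X_1$. Such rectangles
do not contribute to $\partial$.

Suppose that both corners are in $\x_1$, and let $r_1$ be the rectangle
of $G_1$ with the same two corners. The torus of $G$ is obtained from
that of $G_1$ by stretching the column $[k-1,k]$ to $[k-1,N]$ and the row
$[k,k+1]$ (the bottom row, modulo $k$) to $[k,N+1]$. This takes $r_1$ to
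$r$, and takes the cell of the corner $X$ to the block
\[
Z=[k-1,N]\times[k,N+1].
\]
The interior of $Z$ contains $\x_2$, $X_0$, $X_1$ and all other markings
that come from $G_2$. Every other marking of $G_1$ lies in the image of
its own cell. So if $r_1$ contains the corner $X$, then $r\supset Z$ and
neither rectangle is counted. Otherwise $r$ misses the interior of $Z$,
and $r$ and $r_1$ contribute equally. The case of two corners in $\x_2$
is symmetric. Hence
$\partial(\x_1\cup\x_2)=\partial\x_1\cup\x_2+\x_1\cup\partial\x_2$.

The upper right corner of $Z$ is that of $X_1$, the lower left corner of
$Z$ is that of $X_0$, and the cells of the other $X$'s of $G_1$ are not
stretched. Thus $\x_\pm(G_1)\subset\x_\pm(G)$, and by symmetry
$\x_\pm(G_2)\subset\x_\pm(G)$.

Any two generators of $G_i$ are related by a sequence of rectangles of
height one lying in the convex hull of $\Lambda_i$, traversed in either
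direction. These are empty and contain the same markings in $G_i$ as in
$G$. By \eqref{eq:gr} our map therefore shifts the bigrading by a
constant. Evaluating on $\x_+(G_1)\otimes\x_+(G_2)$ shows that the
constant is zero, by \eqref{eq:grx} and the additivity of $\tb+1$ and
$\rot$.
\end{proof}

From now on $\Hh$, $U$ and $V$ refer to the marking $X_0$ of $G$. Thus
$U$ belongs to the $O$ just below $X_0$, which comes from $G_1$, and $V$
belongs to the $O$ just to its right, which comes from $G_2$. Let $E$ be
the mapping cone of $U+V\colon P\to P$, that is,
\[
E=P\oplus P,\qquad \partial(a,b)=\bigl(\partial a,\ (U+V)a+\partial b\bigr),
\]
with the bigrading of the first summand shifted by $(-1,-1)$. By
\eqref{eq:htpy},
\[
\Phi\colon E\to C,\qquad \Phi(a,b)=\Hh a+b
\]
is a bigraded chain map.

\begin{proposition}\label{prop:qi}
The map $\Phi$ and its reduction modulo $U$ are quasi-isomorphisms.
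\end{proposition}

\subsection{Exchanging two points}

A tilde will denote the result of setting all variables to zero. The
differential of $\widetilde C$ counts empty rectangles that are
\emph{unmarked}, meaning that they contain no $X$ and no $O$.

Consider the closed block $B=[0,k]\times[k,N]$. It is embedded in the
torus, and its only marking is $X_0$, in its lower right cell. It meets
$k+1$ vertical circles and misses only $k-1$ horizontal circles, so every
generator $\x$ has at least two points in $B$. Let $\rho(\x)\subset B$ be
the rectangle having the two highest of them as opposite corners. Let
$\x^*$ be obtained from $\x$ by replacing these two points with the other
two corners of $\rho(\x)$. Then $\x\mapsto\x^*$ is an involution without
fixed points, and $\rho(\x^*)=\rho(\x)$ is an empty rectangle from one of
$\x,\x^*$ to the other.

\begin{lemma}\label{lem:image}
The map $\widetilde\Phi$ is injective. Its image is spanned by the
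generators $\x$ for which $\rho(\x)$ contains $X_0$.
\end{lemma}

\begin{proof}
A split generator $\x$ has exactly two points in $B$, namely some
$(i,k)\in\Lambda_1$ and some $(k,j)\in\Lambda_2$. So
$\rho(\x)=[i,k]\times[k,j]$ goes from $\x$ to $\x^*$ and contains $X_0$.
The generator $\x^*$ contains $(k,k)$, so it is not split. Because of the
two $O$'s next to $X_0$, a rectangle containing $X_0$ and no $O$ has
$(k,k)$ as its lower right corner. The only such rectangle from $\x$ is
$\rho(\x)$. Therefore
\[
\widetilde\Phi(0,\x)=\x,\qquad \widetilde\Phi(\x,0)=\x^* .
\]

It remains to show that if $\rho(\x)$ contains $X_0$, then $\x$ or $\x^*$
is split. In this case $\rho(\x)=[i,k]\times[k,j]$ for some $i,j$. After
possibly replacing $\x$ by $\x^*$, the two highest points of $\x$ in $B$
are $(k,j)$ and $(i,k)$. The second lies on the bottom edge of $B$, so
there are no others. Hence the points of $\x$ on the vertical circles
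$0,\dots,k-1$ lie in $\Lambda_1$. They use up the horizontal circles
$1,\dots,k$, so the remaining points lie in $\Lambda_2$.
\end{proof}

\begin{lemma}\label{lem:area}
There is an integer valued function $f$ on the generators of $G$ such
that, for every unmarked rectangle $r$ from $\x$ to $\y$, the difference
$f(\x)-f(\y)$ is the area of $r\setminus B$.
\end{lemma}

\begin{proof}
Give weight $0$ to the unmarked cells in $B$ and weight $1$ to all other
unmarked cells. We choose weights for the marked cells so that every row
and column has total weight zero. Start at any marking, give it weight
$0$, and walk along the knot, which traverses each row and each column
once. At each new marking choose the weight that makes the total of the
row or column just traversed zero. This takes care of all rows and
columns but one. The last total vanishes too, since the row totals and
the column totals have the same sum.

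Let $\varphi(i,j)$ be the total weight of $[0,i]\times[0,j]$. By the
choice of weights, $\varphi$ is well defined on the lattice points of the
torus. Put $f(\x)=\sum_{p\in\x}\varphi(p)$. By inclusion and exclusion,
$f(\x)-f(\y)$ is the total weight of $r$.
\end{proof}

\begin{lemma}\label{lem:cancel}
The complex $Q=\widetilde C/\operatorname{im}\widetilde\Phi$ is acyclic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:image}, the generators $\x$ with $\rho(\x)$ unmarked
form a basis of $Q$, and this basis is a union of pairs $\{\x,\x^*\}$.
Let $h(\x)$ be the height of the second highest point of $\x$ in $B$, and
put
\[
g(\x)=\sum_{(i,j)\in\x\cap B} i\cdot\min\bigl(j,h(\x)\bigr),
\]
using the coordinates $0\le i\le k\le j\le N$ on $B$.

Let $r$ be an unmarked rectangle from $\x$ to $\y$. If $r\not\subset B$,
then $f(\y)<f(\x)$. If $r=[i,i']\times[j,j']\subset B$, then
$f(\y)=f(\x)$, the two generators have the same value $h$, and
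\[
g(\x)-g(\y)=(i'-i)\bigl(\min(j',h)-\min(j,h)\bigr)\ge0 .
\]
Equality holds exactly when $j\ge h$, that is, when $r=\rho(\x)$.

So the pair $(f,g)$, ordered lexicographically, defines a finite
filtration of $Q$, and the associated graded differential counts only the
rectangles $\rho(\x)$. The associated graded complex is therefore a
direct sum of complexes $\F\xrightarrow{\,1\,}\F$, one for each pair
$\{\x,\x^*\}$. It is acyclic, and hence so is $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:qi}]
Number the variables so that $U_1=U$. Let $D_0$ be the mapping cone of
$\Phi$, and let $D_t=D_0/(U_1,\dots,U_t)$. By Lemmas \ref{lem:image} and
\ref{lem:cancel}, $\widetilde\Phi$ is a quasi-isomorphism, so $D_N$ is
acyclic. If $D_t$ is acyclic, the exact sequence
\[
0\to D_{t-1}\xrightarrow{\,U_t\,}D_{t-1}\to D_t\to0
\]
shows that $U_t$ acts surjectively on $H_*(D_{t-1})$. But $U_t$ lowers
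the Maslov grading, which is bounded above, so $H_*(D_{t-1})=0$. By
descending induction $D_1$ and $D_0$ are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\F[U]$ act on $\CFKm(G_1)$ through $U$ and on $\CFKm(G_2)$ through
$V$, so that
\[
P/(U+V)=\CFKm(G_1)\otimes_{\F[U]}\CFKm(G_2).
\]
Multiplication by $U+V$ is injective on $P$, so the map
$\pi\colon E\to P/(U+V)$, $\pi(a,b)=[b]$, is a quasi-isomorphism. By
Lemma \ref{lem:front} and Proposition \ref{prop:qi},
$\Phi_*\circ\pi_*^{-1}$ is an isomorphism between the modules in the
theorem. The cycle $(0,\x_\pm(G_1)\otimes\x_\pm(G_2))$ of $E$ is sent by
$\pi$ to $\x_\pm(G_1)\otimes\x_\pm(G_2)$, and by $\Phi$ to $\x_\pm(G)$,
according to Lemma \ref{lem:sub}. This proves the first assertion. The
second is the algebraic K\"unneth theorem for free complexes over the
principal ideal domain $\F[U]$, whose first map sends $[a]\otimes[b]$ to
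$[a\otimes b]$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:hat} and \ref{cor:theta}]
Reduce $\pi$ and $\Phi$ modulo $U$ to obtain
\[
\CFKh(G_1)\otimes_{\F}\CFKh(G_2)=P/(U,V)\longleftarrow E/(U)
\longrightarrow C/(U)=\CFKh(G).
\]
The left map is a quasi-isomorphism because $V$ is injective on $P/(U)$,
and the right map is one by Proposition \ref{prop:qi}. The same cycle as
before matches the invariants. Over a field homology commutes with tensor
products, so Corollary \ref{cor:hat} follows. Corollary \ref{cor:theta}
restates the results for $\lambda_+$ and $\lambdah_+$, since $T_1\#T_2$
is the positive push off of $L_1\#L_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonsimple}}\label{sec:nonsimple}

We repeat the argument of \cite{V} for completeness.

\begin{proof}[Proof of Theorem \ref{thm:nonsimple}]
By \cite{NOT}, the knot type $K=m(10_{132})$ has transverse
representatives $T_1,T_2$ with $\slk(T_1)=\slk(T_2)$, $\thetah(T_1)=0$
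and $\thetah(T_2)\ne0$. For $n\ge1$ consider $T_1\#(\#^{n-1}T_2)$ and
$\#^nT_2$. Both have knot type $\#^nK$, and their self-linking numbers
agree because $\slk+1$ is additive. By Corollary \ref{cor:theta} and
induction, $\thetah$ vanishes for the first and not for the second. So
$\#^nK$ is not transversely simple. These knot types are pairwise
distinct, since the Seifert genus is additive and $K$ is nontrivial.
\end{proof}

\end{document}
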